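\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\R^{L\times L}_{\rm sym}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E^{\rm HF}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\sV}{\mathsf V}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\HL}{F^{\rm HL}}
\newcommand{\LL}{F^{\rm LL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fock}{Fock}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

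\title{A short proof of the well-posedness and first-order exactness
of Density Matrix Embedding Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Canc\`es, Faulstich, Kirsch, Letournel and Levitt proved that, for weakly
interacting fermions, Density Matrix Embedding Theory (DMET) has a locally
unique solution, which is analytic in the coupling parameter and exact to
first order. We give a short, self-contained proof. It uses three facts:
(i) the low-level problem is solved by a Hartree--Fock state in a correlation
potential, (ii) the DMET residual is then the difference of two impurity
calculations with the same baths, and (iii) by Brillouin's theorem, the
interaction drops out of the linear part of this difference. A single
expansion yields all the conclusions. We compute neither the impurity
Hamiltonians nor the derivatives of the bath orbitals, and one of the four
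original assumptions is not needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The cost of computing the ground state of interacting electrons by exact
diagonalization grows exponentially with the number of orbitals. Quantum
embedding methods replace this computation by several small ones, tied
together by a consistency condition. In Density Matrix Embedding Theory
(DMET), due to Knizia and Chan~\cite{KC12,KC13}, the orbitals are divided
into fragments, and a Slater determinant of the whole system provides each
fragment with a bath. The many-body problem is solved on each impurity, that
is, on each fragment together with its bath (high level). The determinant is
then adjusted to reproduce the resulting density matrices on the fragments
(low level).

The adjustment step has been studied through Lagrange multipliers and convex
duality~\cite{WJSC16,WLZTL20,FKCWCL22}, and more general baths are considered
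in~\cite{NFKALC25,ACFLN26}. The self-consistent problem itself was analyzed
by Canc\`es, Faulstich, Kirsch, Letournel and Levitt~\cite{CFKLL}. Under four
assumptions on the non-interacting system, they showed that for a small
coupling parameter $\alpha$ there is exactly one solution near the
non-interacting one, that it is analytic in $\alpha$, and that its error is
$O(\alpha^2)$. We know of no other proof. Theirs linearizes the two levels
separately. The low level leads to a saddle-point system on a Grassmann
manifold, and the high level requires the derivatives of the bath orbitals.
After the two differentials are composed, a response operator $R$ is
recognized in the result. First-order exactness is a further computation,
based on explicit impurity Hamiltonians and a sum over states.

In this article we avoid these computations. We take as unknown a
block-diagonal potential $u$, and let $D$ be the Hartree--Fock ground state
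in this potential, with Fock matrix $k$. Write $\HL(\sH,D)$ for the
high-level output obtained from a Hamiltonian $\sH$ with the baths of $D$,
and $\Bd(D)$ for the fragment blocks of $D$. Embedding is exact for the
one-body Hamiltonian $\widehat k$, so the residual of the DMET equations is
\[
\HL(\sH_\alpha,D)-\Bd(D)=\HL(\sH_\alpha,D)-\HL(\widehat k,D).
\]
The two terms on the right have the same baths. To leading order, only the
response of $\HL$ to a change of Hamiltonian matters, and Brillouin's theorem
shows that the residual equals $-Ru+O(\alpha^2+\|u\|^2)$. Existence,
uniqueness, analyticity and first-order exactness are all read off from this
formula.

The ingredients are known. The correlation potential $u$, the description of
an impurity problem as a projection onto a subspace of Fock space, and the
exactness of mean-field embedding go back to~\cite{KC12,KC13}; for exactness
in the presence of $u$, see also~\cite[Appendix~E]{WLZTL20}. The role of $u$
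as a Lagrange multiplier is explained in~\cite{WJSC16,WLZTL20}. Brillouin's
theorem and its consequence for one-body density matrices are
classical~\cite{MP34,SO}. In~\cite{CFKLL}, which also concludes with the
implicit function theorem, mean-field exactness is differentiated along the
Hartree--Fock curve $u=0$ to prove first-order exactness. Our contribution is
to use it for all small $(\alpha,u)$, so that it also gives the Jacobian.

Section~\ref{sec:formalism} recalls the model. Section~\ref{sec:main} states
the three results of~\cite{CFKLL} that we reprove:
\begin{enumerate}
\item Proposition~\ref{prop:zero}: the ground state of a non-interacting
system solves the DMET equations;
\item Theorem~\ref{thm:wp}: at weak coupling, this solution continues to a
locally unique analytic branch;
\item Theorem~\ref{thm:first}: this branch agrees with the exact and the
Hartree--Fock density matrices up to $O(\alpha^2)$.
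\end{enumerate}
Sections~\ref{sec:HL} and~\ref{sec:LL} state three lemmas on the high and low
levels. All proofs are in Section~\ref{sec:proofs}; they use no result
of~\cite{CFKLL}.

\section{The DMET formalism}
\label{sec:formalism}

The setting is that of~\cite{CFKLL}, with the Hamiltonian displayed as an
argument of the high-level map.

\subsection{The many-body model and its fragments}

Let $\cH=\R^L$, with canonical basis $(e_\kappa)$, and let $1\le N<L$. We put
$\cH_N:=\bigwedge^N\cH$ and $\Fock(E):=\bigoplus_{n=0}^{\dim E}\bigwedge^nE$
for a subspace $E\subset\cH$. The creation and annihilation operators are
$a^\dagger(f)$ and $a(f)$, and $a_\kappa:=a(e_\kappa)$. The space $\Sym$
carries the Frobenius inner product. For $A\in\Sym$ we write
$\widehat A:=\sum_{\kappa,\lambda}A_{\kappa\lambda}a_\kappa^\dagger a_\lambda$.
The one-body density matrix of a unit vector $\Psi\in\Fock(\cH)$ is the
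matrix $\gamma_\Psi\in\Sym$ such that
$\Tr(A\gamma_\Psi)=\langle\Psi,\widehat A\Psi\rangle$ for all $A\in\Sym$.

We study the Hamiltonians
\[
\sH_\alpha:=\widehat h+\alpha\sV,\qquad
\sV:=\frac12\sum_{\kappa,\lambda,\nu,\xi}V_{\kappa\lambda\nu\xi}\,
a_\kappa^\dagger a_\lambda^\dagger a_\xi a_\nu,\qquad\alpha\in\R,
\]
where $h\in\Sym$ and $V_{\kappa\lambda\nu\xi}=V_{\nu\xi\kappa\lambda}\in\R$.

Let $\cD\subset\Sym$ be the real-analytic submanifold of orthogonal
projectors of rank $N$. Each $D\in\cD$ is the density matrix of the Slater
determinant $\Phi_D$, the wedge product of an orthonormal basis of $\Ran D$.
Its energy is given by the usual Hartree--Fock functional
\begin{equation}\label{eq:HF}
\cE_\alpha(D):=\langle\Phi_D,\sH_\alpha\Phi_D\rangle
=\Tr(hD)+\frac\alpha2\Tr\big(G(D)D\big).
\end{equation}
Here $G$ (Coulomb minus exchange) is the self-adjoint linear map on $\Sym$
with quadratic form
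$\Tr(G(A)A)=\sum V_{\kappa\lambda\nu\xi}
(A_{\kappa\nu}A_{\lambda\xi}-A_{\kappa\xi}A_{\lambda\nu})$.

Fix a partition of $\{1,\dots,L\}$ into fragments $\mathcal I_x$ of sizes
$L_x\ge1$. Let $\Pi_x$ be the orthogonal projector onto
$X_x:=\Span(e_\kappa,\ \kappa\in\mathcal I_x)$, and set
\[
\Bd(A):=\sum_x\Pi_xA\Pi_x,\qquad
\cY:=\{u\in\Sym\mid\Bd(u)=u,\ \Tr u=0\}.
\]
Thus $\Tr(uA)=\Tr(u\Bd(A))$ for $u\in\cY$.

\subsection{The high-level problem}

Let $\sH$ be any symmetric operator on $\Fock(\cH)$. A \emph{ground state of
$\sH$ in a subspace $\cF$} is a minimizer of $\langle\Psi,\sH\Psi\rangle$
among the unit vectors of $\cF$. It is non-degenerate if it is unique up to
sign, and its density matrix is then denoted by $\gamma(\sH,\cF)$.

A projector $D\in\cD$ is \emph{compatible} with the fragments if
$\dim DX_x=\dim(1-D)X_x=L_x$ for all $x$. The $x$-th impurity space is then
\[
W_{x,D}:=DX_x\oplus(1-D)X_x\supset X_x .
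\]
The \emph{core} is the orthogonal complement of $DX_x$ in $\Ran D$. It is
orthogonal to $W_{x,D}$. With $\Psi^{\rm core}_{x,D}$ its Slater determinant,
the trial states of the $x$-th impurity problem form the space
\[
\cF_{x,D}:=\{\Psi\wedge\Psi^{\rm core}_{x,D}\mid\Psi\in\Fock(W_{x,D})\}.
\]
Since $W_{x,D}$ contains $DX_x$ and $X_x$, and $\Pi_x$ vanishes on the core,
\begin{equation}\label{eq:trial}
\Phi_D\in\cF_{x,D}\qquad\text{and}\qquad
\widehat\Pi_x\cF_{x,D}\subset\cF_{x,D}.
\end{equation}
For a chemical potential $\mu\in\R$, put
\begin{equation}\label{eq:p}
p(\sH,D,\mu):=\sum_x\Pi_x\,
\gamma\big(\sH-\mu\widehat\Pi_x,\cF_{x,D}\big)\,\Pi_x .
\end{equation}
We call $\mu$ \emph{admissible} if the ground states in~\eqref{eq:p} are
non-degenerate and $\Tr p(\sH,D,\mu)=N$. The high-level map is
\[
\boxed{\HL(\sH,D):=p(\sH,D,\mu),\qquad\mu\text{ admissible}.}
\]
It is defined when an admissible $\mu$ exists and all admissible $\mu\in\R$
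give the same matrix. We abbreviate $\HL_\alpha(D):=\HL(\sH_\alpha,D)$.

\subsection{The low-level problem and the DMET equations}

For a block-diagonal matrix $P$, the low-level map is
\[
\boxed{\LL_\alpha(P):=\mathop{\rm argmin}_{D\in\cD,\ \Bd(D)=P}\cE_\alpha(D).}
\]
It is defined when there is exactly one global minimizer. The DMET equations
are
\begin{equation}\label{eq:DMET}
\boxed{D=\LL_\alpha(P),\qquad P=\HL_\alpha(D).}
\end{equation}
Their solutions correspond to the fixed points $P$ of
$F^{\rm DMET}_\alpha:=\HL_\alpha\circ\LL_\alpha$, and they satisfy
$P=\Bd(D)$.

\section{Main results}
\label{sec:main}

Let $\varepsilon_1\le\dots\le\varepsilon_L$ be the eigenvalues of $h$. For
$k\in\Sym$, let $\theta(k)$ be the spectral projector of $k$ associated with
$(-\infty,0)$. We set
\[
D_0:=\theta(h),\qquad P_0:=\Bd(D_0).
\]
The first two assumptions of~\cite{CFKLL} are a gap condition and a rank
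condition:
\begin{description}
\item[(A1)] $\varepsilon_N<0<\varepsilon_{N+1}$;
\item[(A2)] $D_0$ is compatible with the fragments.
\end{description}
By (A1), the exact density matrix
$D^{\rm exact}_\alpha:=\gamma(\sH_\alpha,\cH_N)$ is defined on some interval
$|\alpha|<\alpha_+$.

\begin{proposition}[The non-interacting case]\label{prop:zero}
Assume (A1)--(A2). Then $\LL_0(P_0)$ and $\HL_0(D_0)$ are defined, and they
equal $D_0$ and $P_0$ respectively.
\end{proposition}

Lemma~\ref{lem:HL} will show that under (A1)--(A2) the map $\HL$ is analytic
near $(\sH_0,D_0)$. The response at frozen baths is therefore a well-defined
linear map
\begin{equation}\label{eq:R}
R:\cY\to\cY,\qquad
Ru:=\frac{d}{dt}\Big|_{t=0}\HL\big(\widehat h+t\widehat u,D_0\big).
\end{equation}
The other two assumptions of~\cite{CFKLL} are:
\begin{description}
\item[(A3)] $\Bd$ maps the tangent space $T_{D_0}\cD$ onto $\cY$;
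\item[(A4)] $R$ is invertible.
\end{description}
The next two statements are Theorems~4 and~5 of~\cite{CFKLL}, with (A3)
removed from the hypotheses.

\begin{theorem}[Well-posedness at weak coupling]\label{thm:wp}
Assume (A1), (A2) and (A4). There are $\widetilde\alpha_+\in(0,\alpha_+]$ and
neighborhoods $\Omega$ of $D_0$ in $\cD$ and $\omega$ of $P_0$ in $P_0+\cY$
such that, for $|\alpha|<\widetilde\alpha_+$:
\begin{enumerate}
\item the equations~\eqref{eq:DMET} have exactly one solution
$(D^{\rm DMET}_\alpha,P^{\rm DMET}_\alpha)$ whose first component lies in
$\Omega$;
\item $P^{\rm DMET}_\alpha$ is the only fixed point of $F^{\rm DMET}_\alpha$
in $\omega$.
\end{enumerate}
This solution is real-analytic in
$\alpha\in(-\widetilde\alpha_+,\widetilde\alpha_+)$ and equals $(D_0,P_0)$ at
$\alpha=0$.
\end{theorem}

\begin{theorem}[First-order exactness]\label{thm:first}
Assume (A1), (A2) and (A4). For small $|\alpha|$, the functional $\cE_\alpha$
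has a unique minimizer $D^{\rm HF}_\alpha$ on $\cD$, and
\[
D^{\rm DMET}_\alpha=D^{\rm HF}_\alpha+O(\alpha^2)
=D^{\rm exact}_\alpha+O(\alpha^2).
\]
\end{theorem}

\begin{remark}
Assumption (A3) follows from the other three (Lemma~\ref{lem:LL}). This can
also be deduced from the factorization of $R$ obtained
in~\cite[Section~7.6.3]{CFKLL}.
\end{remark}

\begin{remark}
One may restrict the number of particles in $\Fock(W_{x,D})$ to be $L_x$, as
in~\cite{WLZTL20}, or to be at most $L_x$. The proofs below apply to these
conventions without change.
\end{remark}

\section{Linear response and high-level map}
\label{sec:HL}

\subsection{Ground states in a subspace}

Assume (A1). A symmetric matrix $k$ close to $h$ is invertible and has $N$
negative eigenvalues, so $\theta(k)\in\cD$. The wedge products of orthonormal
eigenvectors of $k$ diagonalize $\widehat k$, and the lowest eigenvalue is
obtained only by filling exactly the negative levels. Hence
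$\Phi_{\theta(k)}$ is the non-degenerate ground state of $\widehat k$ in
$\Fock(\cH)$, and therefore in every subspace that contains it:
\begin{equation}\label{eq:aufbau}
\gamma(\widehat k,\cF)=\theta(k)\qquad
\text{whenever }\Phi_{\theta(k)}\in\cF .
\end{equation}

Put $\Phi_0:=\Phi_{D_0}$, and let
\[
\cS:=\Span\{a^\dagger(g)a(f)\Phi_0\mid f\in\Ran D_0,\ g\in\Ker D_0\}
\]
be the space of single excitations. Let $(\varphi_n)$ be any orthonormal
basis of $\cH$ whose first $N$ vectors span $\Ran D_0$. The determinants
$\Phi_i^j:=a^\dagger(\varphi_j)a(\varphi_i)\Phi_0$, $i\le N<j$, form an
orthonormal basis of $\cS$, and for $A\in\Sym$,
\begin{equation}\label{eq:singles}
\widehat A\Phi_0=\Tr(AD_0)\,\Phi_0
+\sum_{i\le N<j}\langle\varphi_j,A\varphi_i\rangle\,\Phi_i^j .
\end{equation}

\begin{definition}
A symmetric operator $\sB$ on $\Fock(\cH)$ is \emph{inert} if
$\sB\Phi_0\perp\cS$.
\end{definition}

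By~\eqref{eq:singles}, $\widehat A$ is inert if and only if $A$ commutes with
$D_0$. The next lemma treats the whole system and the impurities together.

\begin{lemma}[Linear response]\label{lem:resp}
Assume (A1)--(A2), and let $\cF$ be $\cH_N$ or one of the spaces
$\cF_{x,D_0}$. The map $\sH\mapsto\gamma(\sH,\cF)$ is defined and analytic
near $\sH_0$. Let $\chi_\cF$ be its differential at $\sH_0$.
\begin{enumerate}
\item If $\widehat A$ is not inert and $\widehat A\Phi_0\in\cF$, then
$\Tr\big(A\,\chi_\cF(\widehat A)\big)<0$.
\item If $\sB$ is inert, then $\chi_\cF(\sB)=0$.
\item (Brillouin's theorem.) The operator $\sZ:=\sV-\widehat{G(D_0)}$ is
inert.
\end{enumerate}
\end{lemma}

\subsection{The high-level map near the non-interacting system}

\begin{lemma}[High-level map]\label{lem:HL}
Assume (A1)--(A2). The map $\HL$ is defined and analytic near $(\sH_0,D_0)$.
Moreover:
\begin{enumerate}
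\item $\HL(\widehat k,\theta(k))=\Bd(\theta(k))$ for all $k\in\Sym$ close to
$h$;
\item the partial differential $\Lambda:=\partial_{\sH}\HL(\sH_0,D_0)$
vanishes on inert operators.
\end{enumerate}
\end{lemma}

In this notation, \eqref{eq:R} reads $Ru=\Lambda(\widehat u)$.

\section{Correlation potentials and low-level map}
\label{sec:LL}

We solve the low-level problem by minimizing without the constraint
$\Bd(D)=P$, in the presence of a potential $u\in\cY$. The second assertion
below says that every $P$ near $P_0$ is reached in this way.

\begin{lemma}[Low-level map]\label{lem:LL}
Assume (A1)--(A2). Near $(0,0)\in\R\times\cY$ there is an analytic map
$(\alpha,u)\mapsto D(\alpha,u)\in\cD$ such that $D(0,0)=D_0$ and
\begin{equation}\label{eq:SCF}
D(\alpha,u)=\theta\big(k(\alpha,u)\big),\qquad
k(\alpha,u):=h+u+\alpha G\big(D(\alpha,u)\big).
\end{equation}
It has the following properties.
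\begin{enumerate}
\item $D(\alpha,u)$ is the unique minimizer of
$D\mapsto\cE_\alpha(D)+\Tr(uD)$ on $\cD$. In particular,
\begin{equation}\label{eq:LLsolved}
D^{\rm HF}_\alpha=D(\alpha,0)\qquad\text{and}\qquad
\LL_\alpha\big(\Bd D(\alpha,u)\big)=D(\alpha,u).
\end{equation}
\item If (A4) holds, then $(\alpha,u)\mapsto(\alpha,\Bd D(\alpha,u))$ is a
local diffeomorphism at $(0,0)$ from $\R\times\cY$ to $\R\times(P_0+\cY)$,
and (A3) holds.
\end{enumerate}
\end{lemma}

\section{Proofs}
\label{sec:proofs}

All spaces are finite-dimensional, and analytic means real-analytic. We use
the analytic implicit and inverse function theorems~\cite{KP}. We also use
their standard consequence that a simple eigenvalue of a real symmetric
matrix, and a suitably signed unit eigenvector, are locally analytic
functions of the matrix.

\subsection{Proof of Lemma~\ref{lem:resp}}

Since $\Phi_0\in\cF$, it is the non-degenerate ground state of $\sH_0$ in
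$\cF$. This gives analyticity. Let $E_0$ be its energy, and let $Q$ be the
orthogonal projector onto $\cF\cap\Phi_0^\perp$. The operator
$M:=Q(\sH_0-E_0)Q$ is positive definite on $\Ran Q$; let $M^{-1}$ be its
inverse there. The ground state $\Psi(t)$ of $\sH_0+t\sB$ in $\cF$, with
$\Psi(0)=\Phi_0$ and energy $E(t)$, satisfies
$Q(\sH_0+t\sB-E(t))\Psi(t)=0$ and $\Psi'(0)\in\Ran Q$. Differentiating gives
$\Psi'(0)=-M^{-1}Q\sB\Phi_0$, so that
\begin{equation}\label{eq:chi}
\Tr\big(A\,\chi_\cF(\sB)\big)
=-2\,\big\langle Q\widehat A\Phi_0,\ M^{-1}Q\sB\Phi_0\big\rangle
\qquad\text{for all }A\in\Sym .
\end{equation}

\emph{Assertion 1.} The vector $\widehat A\Phi_0$ lies in $\cF$ and is not a
multiple of $\Phi_0$. Thus $Q\widehat A\Phi_0\ne0$, and~\eqref{eq:chi} is
negative for $\sB=\widehat A$.

\emph{Assertion 2.} Let $\Pi_\cS$ be the orthogonal projector onto $\cS$. If
we choose the $\varphi_n$ to be eigenvectors of $h$, the $\Phi_i^j$ are
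eigenvectors of $\sH_0$. Hence $\Pi_\cS$ commutes with $\sH_0$. It also
commutes with $Q$. For $\cF=\cH_N$ this holds because $\cS\subset\Ran Q$. For
$\cF=\cF_{x,D_0}$, choose instead a basis $(\varphi_n)$ containing bases of
$D_0X_x$, of the core and of $(1-D_0)X_x$. Then $\cS$ and $\Ran Q$ are
spanned by subsets of the same orthonormal basis of $\Fock(\cH)$, formed by
the wedge products of the $\varphi_n$, so their projectors commute.

It follows that $\Pi_\cS$ commutes with $M^{-1}Q$. If $\sB$ is inert, then
$M^{-1}Q\sB\Phi_0\in\cS^\perp$, whereas $Q\widehat A\Phi_0\in\cS$
by~\eqref{eq:singles}. So~\eqref{eq:chi} vanishes for every $A$.

\emph{Assertion 3.} Replacing $\varphi_i$ by
$\cos t\,\varphi_i+\sin t\,\varphi_j$ in $\Phi_0$ gives the Slater
determinant $\Phi(t)=\cos t\,\Phi_0+\sin t\,\Phi_i^j$. Its density matrix is
$D_0+\Delta(t)$ with $\Delta(t)=O(t)$. By~\eqref{eq:HF} and the
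self-adjointness of $G$,
\[
\langle\Phi(t),\sZ\Phi(t)\rangle
=\tfrac12\Tr\big(G(\Delta(t))\Delta(t)\big)-\tfrac12\Tr\big(G(D_0)D_0\big).
\]
The derivative at $t=0$ gives $2\langle\Phi_i^j,\sZ\Phi_0\rangle=0$. \qed

\subsection{Proof of Lemma~\ref{lem:HL}}

\emph{Analyticity of $p$.} Fix $x$ and a basis $(f_m)$ of the core of $D_0$.
By (A2), the list
\[
(De_\kappa)_{\kappa\in\mathcal I_x},\qquad
((1-D)e_\kappa)_{\kappa\in\mathcal I_x},\qquad
(Df_m)_{1\le m\le N-L_x}
\]
is linearly independent at $D=D_0$, hence for all nearby $D\in\cD$. Such $D$
are therefore compatible. The Gram--Schmidt process turns the list into
orthonormal bases of $W_{x,D}$ and of the core. Taking wedge products, we get
an orthonormal basis of $\cF_{x,D}$ that is analytic in $D$. In this basis,
the quadratic form of $\sH-\mu\widehat\Pi_x$ has a matrix that is analytic in
$(\sH,D,\mu)$. Its lowest eigenvalue is simple at $(\sH_0,D_0,0)$, so $p$ is
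defined and analytic near that point.

\emph{The chemical potential.} By~\eqref{eq:trial} and~\eqref{eq:aufbau},
\begin{equation}\label{eq:exact}
p(\widehat k,\theta(k),0)=\Bd(\theta(k))\qquad\text{for $k$ close to $h$},
\end{equation}
and this matrix has trace $N$. The projector $\Pi_x$ does not commute with
$D_0$, since otherwise $W_{x,D_0}=X_x$, contrary to (A2). Thus
$\widehat\Pi_x$ is not inert, and~\eqref{eq:trial} and
Lemma~\ref{lem:resp}(1) give
\begin{equation}\label{eq:dmu}
\partial_\mu\Tr p\,(\sH_0,D_0,0)
=-\sum_x\Tr\big(\Pi_x\,\chi_{\cF_{x,D_0}}(\widehat\Pi_x)\big)>0 .
\end{equation}
The implicit function theorem provides an analytic admissible
$\mu=\mu(\sH,D)$ near $(\sH_0,D_0)$, with $\mu(\sH_0,D_0)=0$.

Let $\mu'\in\R$ be any admissible value for the same $(\sH,D)$. Consider the
families of unit vectors $\Psi_x\in\cF_{x,D}$ such that
$\sum_x\langle\Psi_x,\widehat\Pi_x\Psi_x\rangle=N$. This set contains the
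family of ground states for $\mu$ and the one for $\mu'$. On it, the energy
$\sum_x\langle\Psi_x,(\sH-\mu\widehat\Pi_x)\Psi_x\rangle$ changes only by a
constant when $\mu$ is replaced by $\mu'$. Both families therefore minimize
it, and by non-degeneracy they agree up to signs. Hence
$\HL(\sH,D)=p(\sH,D,\mu(\sH,D))$ is well defined and analytic.

\emph{Assertions 1 and 2.} The first is~\eqref{eq:exact}, where $\mu=0$ is
admissible. For the second, let $\sB$ be inert. By Lemma~\ref{lem:resp}(2),
$\partial_\sH p(\sH_0,D_0,0)\,\sB=0$. Differentiating the identity
$\Tr p(\sH,D_0,\mu(\sH,D_0))=N$ and using~\eqref{eq:dmu}, we get
$\partial_\sH\mu(\sH_0,D_0)\,\sB=0$. The chain rule gives $\Lambda(\sB)=0$.
\qed

\subsection{Proof of Lemma~\ref{lem:LL}}

By~\eqref{eq:aufbau}, $\theta(k)=\gamma(\widehat k,\cH_N)$ is analytic near
$h$. Consider the equation
\[
D-\theta\big(h+u+\alpha G(D)\big)=0
\]
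for an unknown $D$ in the vector space $\Sym$. At $(\alpha,u)=(0,0)$ it reads
$D-D_0=0$. The implicit function theorem gives an analytic solution
$D(\alpha,u)$, which lies in $\cD$ because it is a value of $\theta$ near
$h$.

\emph{Assertion 1.} Write $D=D(\alpha,u)$ and $k=k(\alpha,u)$. Let
$D'\in\cD$ and $\Delta:=D'-D$. We use a classical identity for two
projectors, which also serves in~\cite{CFKLL} and is checked by expanding
both sides:
\[
\Delta^2=(1-D)\Delta(1-D)-D\Delta D .
\]
As $|k|$ commutes with $D$ and $k=|k|(1-D)-|k|D$, it gives
$\Tr(k\Delta)=\Tr(|k|\Delta^2)$. By (A1), there is $c>0$ such that $|k|\ge c$
for all small $(\alpha,u)$. Since $\cE_\alpha$ is quadratic,
\begin{align*}
\cE_\alpha(D')+\Tr(uD')-\cE_\alpha(D)-\Tr(uD)
&=\Tr(k\Delta)+\frac\alpha2\Tr\big(G(\Delta)\Delta\big)\\
&\ge\Big(c-\frac{|\alpha|}2\|G\|\Big)\|\Delta\|^2 .
\end{align*}
For small $|\alpha|$ this is positive unless $D'=D$. Finally, $\Tr(uD')$ is
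constant on the set $\{D'\in\cD\mid\Bd(D')=\Bd(D)\}$, so $D$ is the unique
minimizer of $\cE_\alpha$ on that set. This proves~\eqref{eq:LLsolved}.

\emph{Assertion 2.} We have $D(0,u)=\gamma(\widehat h+\widehat u,\cH_N)$. The
differential of $u\mapsto\Bd D(0,u)$ at $0$ is thus
\[
T:\cY\to\cY,\qquad Tu=\Bd\big(\chi_{\cH_N}(\widehat u)\big).
\]
If $Tu=0$, then $\Tr(u\,\chi_{\cH_N}(\widehat u))=\Tr(u\,Tu)=0$, so
$\widehat u$ is inert by Lemma~\ref{lem:resp}(1). Lemma~\ref{lem:HL}(2) gives
$Ru=0$, and $u=0$ by (A4). Hence $T$ is invertible, and the inverse function
theorem applies. As $\chi_{\cH_N}(\widehat u)$ is the velocity at $t=0$ of
the curve $t\mapsto D(0,tu)$ in $\cD$, the surjectivity of $T$ implies (A3).
\qed

\subsection{Proof of Proposition~\ref{prop:zero}}

Take $(\alpha,u)=(0,0)$ in~\eqref{eq:LLsolved} and $k=h$ in
Lemma~\ref{lem:HL}(1). \qed

\subsection{Proof of Theorem~\ref{thm:wp}}

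\subsubsection{Expansion of the residual}

By Lemmas~\ref{lem:HL} and~\ref{lem:LL}, the residual
\[
r(\alpha,u):=\HL_\alpha\big(D(\alpha,u)\big)-\Bd D(\alpha,u)\in\cY
\]
is defined and analytic near $(0,0)$. Write $D=D(\alpha,u)$, $k=k(\alpha,u)$
and $\rho=|\alpha|+\|u\|$. By~\eqref{eq:SCF} and Lemma~\ref{lem:HL}(1),
\[
r(\alpha,u)=\HL(\sH_\alpha,D)-\HL(\widehat k,D).
\]
Since $D=D_0+O(\rho)$, the two Hamiltonians differ by
\[
\sH_\alpha-\widehat k
=-\widehat u+\alpha\big(\sV-\widehat{G(D)}\big)
=-\widehat u+\alpha\sZ+O(\rho^2).
\]
Both are within $O(\rho)$ of $\sH_0$, so
$\partial_\sH\HL(\cdot,D)=\Lambda+O(\rho)$ on the segment joining them.
Integrating along this segment gives
$r(\alpha,u)=-\Lambda(\widehat u)+\alpha\Lambda(\sZ)+O(\rho^2)$. Now
$\Lambda(\widehat u)=Ru$ by definition, and $\Lambda(\sZ)=0$ by
Lemmas~\ref{lem:resp}(3) and~\ref{lem:HL}(2). Therefore
\begin{equation}\label{eq:key}
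\boxed{r(\alpha,u)=-Ru+O(\alpha^2+\|u\|^2).}
\end{equation}

\subsubsection{Solution of the DMET equations}

By~\eqref{eq:key} and (A4), the implicit function theorem applies to $r$.
There are $\delta\in(0,\alpha_+]$ and an open neighborhood $U$ of $0$ in
$\cY$ such that, for $|\alpha|<\delta$, the map $r(\alpha,\cdot)$ has exactly
one zero $u_\alpha$ in $U$. This zero is analytic in $\alpha$, and $u_0=0$.
We take $\delta$ and $U$ so small that~\eqref{eq:LLsolved} holds on
$(-\delta,\delta)\times U$. Then
\[
D^{\rm DMET}_\alpha:=D(\alpha,u_\alpha),\qquad
P^{\rm DMET}_\alpha:=\Bd D(\alpha,u_\alpha)
\]
solve~\eqref{eq:DMET}, are analytic in $\alpha$, and equal $D_0$ and $P_0$ at
$\alpha=0$.

By Lemma~\ref{lem:LL}(2), the image of $(-\delta,\delta)\times U$ under
$(\alpha,u)\mapsto(\alpha,\Bd D(\alpha,u))$ contains a product
$(-\widetilde\alpha_+,\widetilde\alpha_+)\times\omega$, where
$0<\widetilde\alpha_+\le\delta$ and $\omega$ is an open neighborhood of $P_0$
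in $P_0+\cY$. Decrease $\widetilde\alpha_+$ so that
$P^{\rm DMET}_\alpha\in\omega$ for $|\alpha|<\widetilde\alpha_+$, and set
\[
\Omega:=\{D\in\cD\mid\Bd(D)\in\omega\}.
\]
Let $|\alpha|<\widetilde\alpha_+$, and let $(D,P)$ solve~\eqref{eq:DMET}.
Since $P=\Bd(D)$, the conditions $D\in\Omega$ and $P\in\omega$ are
equivalent. If they hold, then $P=\Bd D(\alpha,u)$ for some $u\in U$.
By~\eqref{eq:LLsolved}, the first DMET equation gives $D=D(\alpha,u)$. The
second then gives $r(\alpha,u)=0$, so $u=u_\alpha$. This proves both
uniqueness statements. \qed

\subsection{Proof of Theorem~\ref{thm:first}}

The Hartree--Fock minimizer is unique by Lemma~\ref{lem:LL}(1). Since
$u_\alpha=O(\alpha)$ and $r(\alpha,u_\alpha)=0$, the expansion~\eqref{eq:key}
and (A4) give $u_\alpha=O(\alpha^2)$. Hence
\[
D^{\rm DMET}_\alpha=D(\alpha,u_\alpha)=D(\alpha,0)+O(\alpha^2)
=D^{\rm HF}_\alpha+O(\alpha^2).
\]
By~\eqref{eq:aufbau} and~\eqref{eq:SCF},
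\begin{align*}
D^{\rm exact}_\alpha-D^{\rm HF}_\alpha
&=\gamma\big(\sH_0+\alpha\sV,\cH_N\big)
-\gamma\big(\sH_0+\alpha\widehat{G(D^{\rm HF}_\alpha)},\cH_N\big)\\
&=\alpha\,\chi_{\cH_N}(\sZ)+O(\alpha^2),
\end{align*}
and $\chi_{\cH_N}(\sZ)=0$ by assertions 2 and 3 of Lemma~\ref{lem:resp}. \qed

\end{document}
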